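\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\Om{\overline{\Omega}}
\def\dO{\partial\Omega}

\begin{document}

\title[Convergence for translation invariant parabolic equations]
{Convergence to steady states for viscous Hamilton-Jacobi and general
translation invariant parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solution to a degenerate parabolic equation $u_t=F(u,\nabla u,D^2u)$
in a bounded open set, with $F$ non-increasing in $u$, is shown to
converge uniformly to a steady state as soon as it converges at the
boundary. No convexity, coercivity, homogeneity, uniform ellipticity or
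variational structure is assumed, and steady states need not be unique.
In one and two space dimensions the result holds for every continuous
$F$. In higher dimensions it requires slightly more than H\"older
continuity of order $1/2$ in the Hessian. For Lipschitz solutions to
$u_t-\Delta u=H(\nabla u)$, and to a large class of fully nonlinear
equations, $u_t$ decays like $t^{-1/2}$ with a constant independent of
$H$. Convergence also holds for the Neumann problem in strictly convex
domains, and localized solutions in $\rr^N$ converge to travelling waves.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the behaviour as $t\to\infty$ of the solutions to
\begin{equation}\label{eq}
u_t=F(u,\nabla u,D^2u)\quad\mbox{in}\quad(0,\infty)\times\Omega,
\end{equation}
where $\Omega$ is a bounded open subset of $\rr^N$ and $F$ is
non-increasing in its first argument and non-decreasing in the last one.
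The model case is the viscous Hamilton-Jacobi equation
\begin{equation}\label{vhj}
u_t-\Delta u=H(\nabla u)\quad\mbox{in}\quad(0,\infty)\times\Omega
\end{equation}
with Dirichlet boundary conditions. For $H(\xi)=a|\xi|^p$ and zero
boundary data, Benachour, D\u abuleanu-Hapca and Lauren\c cot \cite{BDL}
proved that solutions decay exponentially when $p\in(1,2]$. They observed
that non-zero steady states appear when $p\in(0,1)$ and $a>0$, and asked
what the large time behaviour is in a general domain. Convergence to a
steady state was obtained in an interval \cite{La} and for radially
symmetric solutions \cite{BLS}, two situations in which the relevant
steady states can be computed.

This example displays a general difficulty: the evolution problem obeys a
comparison principle, but the stationary problem does not, and comparison
alone does not exclude persistent oscillations in time. The known ways of
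excluding them use special features of the equation. For uniformly
parabolic equations with a locally Lipschitz Hamiltonian, one uses the
strong maximum principle \cite{BS01,BPT}. For first order equations, one
assumes that the Hamiltonian is convex, or satisfies an inequality of
convexity type \cite{Fa,NR,BS00,BIM,Mi}. Assumptions of the same kind are
made for degenerate second order equations in \cite{CGMT,LN}. For the
level set mean curvature equation, one uses a Liapunov functional
\cite{ISZ,GOS,JKMT}. Many of these works allow the equation to depend on
$x$. To our knowledge, however, no convergence theorem is available for
general degenerate non-convex equations, even when they do not depend on $x$.

Our purpose is to show that, for an equation which does not depend on
$x$, none of these features is needed. Convergence follows from the
comparison principle, the invariance by translations and the boundedness
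of the domain.

\medskip

We first fix the notation and the assumptions. The space of symmetric
$N\times N$ matrices is denoted by $\mathcal S_N$ and the supremum norm by
$\|\cdot\|_\infty$. When $\dO$ is of class $C^1$, $\nu$ is the outward unit
normal, and we call $\Omega$ \emph{strictly convex} if it is convex and
$(x-y)\cdot\nu(x)>0$ for all $x\in\dO$ and $y\in\Om\setminus\{x\}$.
In order to include geometric equations, we allow $F$ to be singular where
the gradient vanishes. We always assume:
\begin{itemize}
\item[(F1)] $F$ is continuous on
$\rr\times(\rr^N\setminus\{0\})\times\mathcal S_N$, and
$F(r,\xi,X)\le F(r',\xi,Y)$ whenever $r\ge r'$ and $X\le Y$.
\item[(F2)] For each $r\in\rr$, $F$ has a finite limit at $(r,0,0)$,
denoted by $F(r,0,0)$.
\end{itemize}
Of course, (F2) is automatic if $F$ is continuous everywhere. For $R>1$
and $\eps>0$, let $\omega_R(\eps)$ be the supremum of
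$F(r,\xi,X+\eps I)-F(r,\xi,X)$ over all $(r,\xi,X)$ such that
$$
|r|\le R,\qquad 0<|\xi|\le R,\qquad \|X\|\le R,\qquad F(r,\xi,X)\ge 1/R
$$
(with $\sup\emptyset=0$). In dimension $N\ge3$ we shall also assume:
\begin{itemize}
\item[(F3)] $\displaystyle\liminf_{\eps\to0}\eps^{-1/2}\omega_R(\eps)=0$
for every $R>1$.
\end{itemize}
This condition puts no restriction on the dependence upon $u$ and
$\nabla u$. It is satisfied by the quasilinear operators
${\rm tr}(A(\nabla u)D^2u)+H(\nabla u)$, with $H$ continuous and $A\ge0$
locally bounded and continuous away from the origin. These include the
$m$-Laplacian for $m\ge2$, the infinity Laplacian and the level set
equations of smooth anisotropic mean curvature flows with a driving force.
It is also satisfied by Bellman and Isaacs operators with bounded
diffusion matrices, and by all positive powers of non-negative operators
which are locally Lipschitz in $D^2u$, such as those of the Gauss
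curvature flows of graphs.

Solutions are understood in the viscosity sense \cite{CIL}; $F^*$ and $F_*$
denote the upper and lower semicontinuous envelopes of $F$.

\begin{defin}
Let $J$ be an interval. A solution in $J\times\Omega$ is a function
$u\in C(J\times\Om)$ such that, if $\varphi$ is of class $C^2$ and
$u-\varphi$ has a local maximum (respectively minimum) at an interior
point of $J\times\Omega$, then at this point
$$
\varphi_t\le F^*(u,\nabla\varphi,D^2\varphi)\qquad
\big(\mbox{respectively }\varphi_t\ge F_*(u,\nabla\varphi,D^2\varphi)\big).
$$
It is a Neumann solution if, in addition, this inequality holds at the
local maxima (respectively minima) relative to $J\times\Om$ with $t$
interior to $J$, $x\in\dO$ and $\nabla\varphi\cdot\nu>0$ (respectively
$\nabla\varphi\cdot\nu<0$). A steady state is a solution which does not
depend on $t$.
\end{defin}

We do not discuss existence, which is a separate question. Our main result
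is the following.

\begin{teo}\label{t.1}
Let $\Omega$ be any bounded open subset of $\rr^N$. Assume (F1), (F2), and
either $N\le2$ or (F3). Let $u$ be a solution in $[0,\infty)\times\Omega$
such that
\begin{equation}\label{bc}
g(y)=\lim_{t\to\infty,\ \Om\ni x\to y}u(t,x)\quad
\mbox{exists in $\rr$ for every } y\in\dO.
\end{equation}
Then there is a steady state $w\in C(\Om)$, equal to $g$ on $\dO$, such that
$$
\lim_{t\to\infty}\|u(t)-w\|_\infty=0.
$$
\end{teo}

Condition \eqref{bc} is clearly necessary for the conclusion. For the
Dirichlet problem, it only means that the boundary data are attained
uniformly in time, which is what stationary barriers provide. Here are two
instances.

\begin{cor}\label{c.1}
Let $u$ be a solution in $[0,\infty)\times\Omega$ whose values on $\dO$ do
not depend on $t$.
\begin{itemize}
\item[(i)] Assume that the equation is \eqref{vhj}, with $H$ continuous
and $|H(\xi)|\le C(1+|\xi|^2)$, and that $\Omega$ is regular for the
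Laplace equation. Then either there is no steady state and $u$ is
unbounded, or $u(t)$ converges uniformly to a steady state. The second
alternative always holds when $H(0)=0$.
\item[(ii)] Assume that $F$ is as in Theorem~\ref{t.1} with
$F(r,\xi,0)\equiv0$, and that $\Omega$ is strictly convex. Then $u(t)$
converges uniformly to a steady state.
\end{itemize}
\end{cor}

The equation left open in \cite{BDL} is a particular case of (i).
Assertion (ii) applies to curvature flows for which hyperplanes are
stationary, whether they are gradient flows or not.

\begin{rem}
The structural assumptions of Theorem~\ref{t.1} cannot be removed. If $F$
may depend on $x$, the equation $u_t=x_1u_{x_2}-x_2u_{x_1}$ has compactly
supported rotating solutions in a disc. If $\Omega$ may be unbounded,
$(1-x_2^2)\sin(x_1+t)$ solves $u_t=u_{x_1}$ in $\rr\times(-1,1)$ and
vanishes on the boundary. If $F$ is not monotone in $u$, Dancer and
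Pol\'a\v cik \cite{DP} have shown that the Dirichlet problem for
$u_t=\Delta u+f(u,\nabla u)$ can have very complicated dynamics.
\end{rem}

The equations $u_t=-h(u)$, with $h$ increasing and flat at $h^{-1}(0)$,
show that $u(t)$ may converge arbitrarily slowly. The time derivative,
however, obeys a universal decay estimate.

\begin{teo}\label{t.2}
Assume (F1) and (F2). Let $u$ be a solution in $[0,\infty)\times\Omega$
whose values on $\dO$ do not depend on $t$. Assume that, for some $L>0$
and $\Lambda\ge0$,
\begin{eqnarray}
&&|u(t,x)-u(t,y)|\le L|x-y|\quad\mbox{for } t\ge0,\ x,y\in\Om,\label{L}\\
&&F(r,\xi,X+\eps I)\le F(r,\xi,X)+\Lambda\eps\quad\mbox{for }
0<|\xi|\le L,\ \eps>0\mbox{ and all } r,X.\label{Lam}
\end{eqnarray}
Then $u$ is locally Lipschitz continuous for $t>0$ and, $d$ denoting the
diameter of $\Omega$,
\begin{equation}\label{decay}
|u_t(t,x)|\le L\left(\frac{4d}{t}+\sqrt{\frac{\Lambda}{t}}\right)
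\quad\mbox{a.e. in }(0,\infty)\times\Omega.
\end{equation}
\end{teo}

For \eqref{vhj} one can take $\Lambda=N$, so that \eqref{decay} involves
$H$ only through $L$. By Corollary~\ref{c.cmp} below, it is enough to check
\eqref{L} when $t=0$ and when $y\in\dO$.

A formal computation for \eqref{vhj} explains both theorems. The
linearized operator
$\mathcal L=\partial_t-\Delta-\nabla H(\nabla u)\cdot\nabla$ satisfies
$$
\mathcal L\big(tu_t+x\cdot\nabla u-u\big)=-\Delta u,\qquad
\mathcal L\big(|\nabla u|^2\big)=-2|D^2u|^2 .
$$
The Hamiltonian has disappeared from the right-hand sides. Adding $\sqrt T$
times the second identity to plus or minus the first one, and using the
maximum principle on $(0,T)$, gives $T|u_t(T)|\le C(1+\sqrt T)$. In other
words, the dilation $u\mapsto\lambda u(t/\lambda,x/\lambda)$ is not a
symmetry of the equation, but it preserves $u_t$ and $\nabla u$, and its
effect on $D^2u$ costs only $(\lambda-1)^2$ once the variables are doubled.

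The rigorous proof rests on a maximum principle for the increments in time
of entire solutions (Proposition~\ref{p.mono}). The reduction of
convergence to monotonicity in time, and the use of the quantity
$u(t)-\lambda u(s)-\alpha(t-s)$, come from \cite{BS00,BIM,LN}. There the
factor $\lambda$ changes the gradient, and this is why a convexity
assumption is needed; here it is compensated by a dilation in space. Bounds
on $u_t$ deduced from an exact scaling invariance go back to \cite{BC}, and
our estimate of the error is in the spirit of the continuous dependence
estimates of \cite{JK}. When $N\le2$ we use instead a different argument,
based on a theorem of Sard type. For the role of such theorems in weak KAM
theory, see \cite{FFR}.

\medskip

For Neumann boundary conditions, no counterpart of \eqref{bc} is needed.

\begin{teo}\label{t.3}
Let $F$ be as in Theorem~\ref{t.1} with $F(0,0,0)=0$, and let $\Omega$ be
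bounded and strictly convex. Then every Neumann solution in
$[0,\infty)\times\Omega$ converges uniformly to a Neumann steady state as
$t\to\infty$.
\end{teo}

When $F$ does not depend on $u$, the normalization $F(0,0,0)=0$ amounts to
replacing $F$ by $F-c$ and $u$ by $u-ct$, with $c=F(0,0,0)$.

We finally consider the whole space, where a solution may stay localized
while moving along an arbitrary path. We write $C_0(\rr^N)$ for the space
of continuous functions vanishing at infinity.

\begin{teo}\label{t.4}
Assume (F1), (F2) and $F(0,0,0)=0$. If $N\ge3$, assume that $F+b\cdot\xi$
satisfies (F3) for every $b\in\rr^N$. Let $u\in C([0,\infty);C_0(\rr^N))$
be a solution in $[0,\infty)\times\rr^N$ such that, for some function
$\ell:[0,\infty)\to\rr^N$,
$$
\lim_{|x|\to\infty}\ \sup_{t\ge0}|u(t,\ell(t)+x)|=0.
$$
Then there are $b\in\rr^N$ and $w\in C_0(\rr^N)$ such that $w(x-bt)$ is a
solution and $\|u(t)-w(\cdot-bt)\|_\infty\to0$ as $t\to\infty$.
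\end{teo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Doubling of variables with a dilation}

From now on (F1) and (F2) are in force. Whenever Neumann solutions are
considered, $\Omega$ is strictly convex and the origin is chosen in
$\Omega$. We freely use that locally uniform limits of (Neumann) solutions
are (Neumann) solutions \cite[Sections~6 and~7]{CIL}.

For $\rho>0$, define $\chi_\rho$ by $\chi_\rho(0)=\chi_\rho'(0)=0$ and
$\chi_\rho''(r)=\min\{1,(r/\rho-1)_+\}$. For $\beta>0$, the function
$\phi=\phi_{\rho,\beta}$ given by $\phi(z)=\beta\chi_\rho(|z|)$ belongs to
$C^2(\rr^N)$ and satisfies
\begin{equation}\label{phi}
0\le D^2\phi\le\beta I,\qquad
\frac\beta2(|z|-2\rho)_+^2\le\phi(z)\le\frac\beta2|z|^2 .
\end{equation}
It vanishes with its first and second derivatives for $|z|\le\rho$, and
$\nabla\phi(z)$ is a positive multiple of $z$ for $|z|>\rho$.

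If $\Omega$ is strictly convex, then $(x-y)\cdot\nu(x)$ has a positive lower
bound for $x\in\dO$, $y\in\Om$ and $|x-y|\ge\rho/2$. Consequently, if
$|\lambda-1|$ is small enough in terms of $\rho$ and $\Omega$, then for all
$x,y\in\Om$
\begin{equation}\label{sign}
\nabla\phi(x-\lambda y)\cdot\nu(x)\ge0\ \mbox{ if }x\in\dO,\qquad
\nabla\phi(x-\lambda y)\cdot\nu(y)\le0\ \mbox{ if }y\in\dO,
\end{equation}
and these inequalities are strict when $|x-\lambda y|>\rho$.

The equation will be used only through the next lemma, in which $\phi$ is
any $C^2$ function.

\begin{lemma}\label{l.1}
Let $u$ and $v$ be solutions in $J\times\Omega$, $\lambda\in[1/2,2]$ and
$\beta>0$. Let $P=(t,x,s,y)$, with $t$ and $s$ interior to $J$, be a local
maximum point in $(J\times\Om)^2$ of
$$
u(t,x)-\lambda v(s,y)-\phi(x-\lambda y)-\psi(t,s),
$$
where $\phi$ and $\psi$ are of class $C^2$. Set
$$
r=v(s,y),\quad \xi=\nabla\phi(x-\lambda y),\quad B=D^2\phi(x-\lambda y),\quad
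\tau=\psi_t(t,s),\quad\sigma=-\psi_s(t,s)/\lambda.
$$
Assume that $u(t,x)\ge r$, that $0\le B\le\beta I$, and that $B=0$ if
$\xi=0$. Assume also that either $x,y\in\Omega$, or $u$ and $v$ are Neumann
solutions and \eqref{sign} holds in a neighbourhood of $(x,y)$ in $\Om^2$.

If $\tau>\sigma$, then $\xi\ne0$ and there is $Y\in\mathcal S_N$ such that
\begin{equation}\label{key}
F(r,\xi,Y)\le\sigma<\tau\le F\big(r,\xi,Y+2\beta(\sqrt\lambda-1)^2I\big).
\end{equation}
The norm of $Y$ is bounded in terms of $\beta$ and $\|D^2\psi(t,s)\|$ only.
In particular, $\tau\le\sigma$ if $\lambda=1$.
\end{lemma}

\begin{proof}
We recall \cite[Theorem~3.2]{CIL}. Let $u_1,u_2$ be upper semicontinuous on
locally compact subsets of Euclidean spaces, let $\Phi$ be of class $C^2$,
and let $u_1(P_1)+u_2(P_2)-\Phi(P_1,P_2)$ have a local maximum at $P$. Set
$A=D^2\Phi(P)$. Then, for each $\eps>0$, there are matrices $\mathcal X_i$
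such that $(D_{P_i}\Phi(P),\mathcal X_i)$ belongs to the closed second order
superjet of $u_i$ at $P_i$ and
$$
-(\eps^{-1}+\|A\|)I\le{\rm diag}(\mathcal X_1,\mathcal X_2)\le A+\eps A^2.
$$

Assume first that $x,y\in\Omega$. We apply this result to $u_1=u$ and
$u_2=-\lambda v$, with $\eps=1/(5\beta)$. Let $X$ and $-\lambda Y$ be the
spatial blocks of $\mathcal X_1$ and $\mathcal X_2$. They are bounded as
stated, and the definition of solutions gives
\begin{equation}\label{visc}
\tau\le F^*(u(t,x),\xi,X),\qquad\sigma\ge F_*(r,\xi,Y).
\end{equation}
The matrix $A$ does not couple the time and space variables. Its spatial
block is $M^TBM$, where $M(\zeta_1,\zeta_2)=\zeta_1-\lambda\zeta_2$ and
$MM^T=(1+\lambda^2)I\le5I$. Therefore
\begin{equation}\label{mat}
X\zeta_1\cdot\zeta_1-\lambda Y\zeta_2\cdot\zeta_2\le
2\|B\|\,|\zeta_1-\lambda\zeta_2|^2\quad\mbox{for }\zeta_1,\zeta_2\in\rr^N .
\end{equation}

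In the Neumann case, we subtract $|P'-P|^4+\eta(|x'|^2+|y'|^2)$ from the
function to be maximized, where $P'=(t',x',s',y')$ is the variable and
$\eta>0$. The new function has local maximum points $P_\eta\to P$ as
$\eta\to0$. For $x'\in\dO$ we have $(x'-x)\cdot\nu(x')\ge0$ and
$x'\cdot\nu(x')>0$, and likewise for $y'$. Together with \eqref{sign}, this
shows that the test function for $u$ has a positive normal derivative if
$x_\eta\in\dO$, and that the test function for $v$ has a negative one if
$y_\eta\in\dO$. The differential inequalities thus hold for the closed jets
at $P_\eta$. The matrices remain bounded as $\eta\to0$, and we obtain
\eqref{visc} and \eqref{mat} in the limit along a subsequence.

If $\xi=0$, then $B=0$ and \eqref{mat} gives $X\le0\le Y$. By (F1), (F2) and
\eqref{visc}, we get $\tau\le F(r,0,0)\le\sigma$, which is excluded. Hence
$\xi\ne0$. Choosing $\zeta_2=\zeta_1/\sqrt\lambda$ in \eqref{mat} gives
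$X\le Y+2\beta(\sqrt\lambda-1)^2I$, and \eqref{key} follows from (F1) and
\eqref{visc}.
\end{proof}

Given $T>0$, let $\Sigma$ be the set of $(s,x,y)\in[0,T]\times\Om^2$ such
that $s=0$, or $x\in\dO$, or $y\in\dO$.

\begin{lemma}\label{l.2}
Let $u$ and $v$ be solutions in $[0,\infty)\times\Omega$ and
$\phi=\phi_{\rho,\beta}$. Assume that either
\begin{itemize}
\item[(a)] $\lambda=1$ and $\kappa=0$, or
\item[(b)] $\lambda\in[1/2,2]$, \eqref{L} and \eqref{Lam} hold, and
$\kappa=2\lambda\Lambda\beta(\sqrt\lambda-1)^2$.
\end{itemize}
Then $W(s,x,y)=u(\lambda s,x)-\lambda v(s,y)-\phi(x-\lambda y)-\kappa s$
satisfies
$$
W\le\max\Big\{\max_\Sigma W,\ |\lambda-1|\max_{[0,T]\times\Om}|v|\Big\}
\quad\mbox{in }[0,T]\times\Om^2 .
$$
For Neumann solutions in case (a), $\Sigma$ can be replaced by
$\{0\}\times\Om^2$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails. For small $\gamma>0$, the maximum of
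$W-\gamma/(T-s)$ over $[0,T)\times\Om^2$ is then larger than the right-hand
side. Its maximum points therefore lie outside $\Sigma$ and satisfy
$u(\lambda s,x)>v(s,y)$. For $k\ge1$, we maximize
$$
u(t,x)-\lambda v(s,y)-\phi(x-\lambda y)-\kappa s-\frac{\gamma}{T-s}
-k(t-\lambda s)^2
$$
over $t\in[0,3T]$, $s\in[0,T)$ and $x,y\in\Om$. As $k\to\infty$, the maximum
points accumulate only at points with $t=\lambda s$ which maximize
$W-\gamma/(T-s)$. So Lemma~\ref{l.1} applies for large $k$, with
$\tau-\sigma>\kappa/\lambda$. In case (a) this is a contradiction. In case
(b), $|\xi|\le L$ because $x\in\Omega$ and \eqref{L} holds. Then \eqref{key}
and \eqref{Lam} give $\tau-\sigma\le\kappa/\lambda$, again a contradiction.
\end{proof}

Letting $\beta\to\infty$ in case (a), and then possibly $\rho\to0$, we obtain
the comparison principle in the following form.

\begin{cor}\label{c.cmp}
Let $u$ and $v$ be solutions in $[0,\infty)\times\Omega$ and $\rho\ge0$. The
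maximum of $(u(t,x)-v(t,y))_+$ over $t\in[0,T]$ and $x,y\in\Om$ with
$|x-y|\le\rho$ is attained at a point of $\Sigma$. For Neumann solutions it
is attained at $t=0$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Monotonicity of entire solutions}

The next result is the main step of the paper.

\begin{prop}\label{p.mono}
Assume that $N\le2$ or that (F3) holds. Let $v$ be a solution in
$\rr\times\Omega$ which is bounded and uniformly continuous on
$\rr\times\Om$. Set
$$
m=\sup\{v(t,x)-v(s,x)\ ;\ t\ge s,\ x\in\dO\},
$$
or $m=0$ if $v$ is a Neumann solution. Then
$$
v(t,x)-v(s,x)\le m\quad\mbox{for all } t\ge s\mbox{ and }x\in\Om .
$$
\end{prop}

For $N\le2$ we need a form of Sard's theorem which is essentially contained
in \cite{Ba}. We include its short proof.

\begin{lemma}\label{l.sard}
Let $E\subset\rr^N$ be compact, $N\le2$, and let $f:E\to\rr$ satisfy
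$|f(y)-f(y')|\le C|y-y'|^2$. Then $f(E)$ has measure zero.
\end{lemma}

\begin{proof}
We may assume that $N=2$. The part of $E$ contained in a disc of radius $r$
is mapped into an interval of length $4Cr^2$, so $f$ maps null sets to null
sets. Fix $n\ge1$ and let $y\in E$ be a point of density of $E$. For small
$r$, every point of $B_r(y)$ is within distance $r/n$ of $E$. Hence any
$y'\in E\cap B_r(y)$ is joined to $y$ by a chain in $E$ made of $n$ steps of
length at most $3r/n$, and $|f(y')-f(y)|\le9Cr^2/n$. By Vitali's theorem,
almost all of $E$ is covered by disjoint discs of this kind with radii
$r_i\le1$. The measure of $f(E)$ is thus at most
$18C\sum r_i^2/n\le C'/n$, with $C'$ independent of $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.mono}]
\emph{Step 1: preliminaries.} Note that $m\ge0$. Suppose that
$v(t_0,x_0)-v(s_0,x_0)=m+4\theta$ for some $t_0>s_0$, $x_0\in\Om$ and
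$\theta>0$. Choose $\alpha\in(0,1]$ with $\alpha(t_0-s_0)\le\theta$. Choose
$\rho>0$ such that
\begin{equation}\label{uc}
|v(t,x)-v(s,y)|\le\theta\quad\mbox{if } |t-s|\le3\rho\mbox{ and }|x-y|\le3\rho,
\end{equation}
and then $\beta\ge1$ with $\beta\rho^2\ge4\|v\|_\infty$. Let
$\phi=\phi_{\rho,\beta}$. On the set $\mathcal D$ of points
$P=(t,x,s,y)\in(\rr\times\Om)^2$ with $t\ge s$, define
$$
\Psi_\lambda(P)=v(t,x)-\lambda v(s,y)-\phi(x-\lambda y)-\alpha(t-s).
$$
Then $\Psi_1(t_0,x_0,s_0,x_0)\ge m+3\theta$. We claim that
$\Psi_1(P)>m+\theta$ implies
\begin{equation}\label{int}
v(t,x)>v(s,y),\qquad 3\rho<t-s\le2\|v\|_\infty/\alpha,
\end{equation}
and also, except in the Neumann case, that $x,y\in\Omega$.

Indeed, at such a point $v(t,x)-v(s,y)>m+\theta$, and both $\phi(x-y)$ and
$\alpha(t-s)$ are less than $2\|v\|_\infty$. By \eqref{phi} we have
$|x-y|<3\rho$, and \eqref{uc} then forces $t-s>3\rho$. If $x\in\dO$ and we are
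not in the Neumann case, then
$v(t,x)-v(s,y)\le m+v(s,x)-v(s,y)\le m+\theta$, which is impossible. The case
$y\in\dO$ is similar.

\smallskip
\emph{Step 2: the case where (F3) holds.} Let $\lambda=1+\delta$ with
$\delta\in(0,1/2)$. Since $v$ and $\Omega$ are bounded,
$|\Psi_\lambda-\Psi_1|\le C\delta$ on $\mathcal D$, with $C$ independent of
$\delta$. The function
$$
\Psi_\lambda(P)-\frac{\alpha\delta}{2}\sqrt{1+s^2}
$$
tends to $-\infty$ at infinity in $\mathcal D$, so it has a maximum point
$P$. Comparing with its value at $(t_0,x_0,s_0,x_0)$, we find that
$\Psi_1(P)>m+\theta$ for all small $\delta$. By Step~1 and \eqref{sign},
Lemma~\ref{l.1} applies at $P$ with
$\psi(t,s)=\alpha(t-s)+(\alpha\delta/2)\sqrt{1+s^2}$. Here
$$
\tau=\alpha,\qquad
\frac\alpha2\le\alpha\,\frac{1-\delta/2}{1+\delta}\le\sigma\le
\alpha\,\frac{1+\delta/2}{1+\delta}\le\tau-\frac{\alpha\delta}{4}.
$$
As $2(\sqrt\lambda-1)^2\le\delta^2$, we obtain $r$, $\xi\ne0$ and $Y$, bounded
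independently of $\delta$, such that
$$
F(r,\xi,Y)\le\sigma<\tau\le F(r,\xi,Y+\beta\delta^2I).
$$
After adding to $Y$ a multiple $\eps I$ of the identity, with
$0\le\eps\le\beta\delta^2$, we may assume that
$F(r,\xi,Y)=\sigma\ge\alpha/2$. Hence there is $R$, independent of $\delta$,
such that
$$
\omega_R(\beta\delta^2)\ge\tau-\sigma\ge\alpha\delta/4
$$
for all small $\delta$. This contradicts (F3).

\smallskip
\emph{Step 3: the case $N\le2$.} Let $S=\sup_{\mathcal D}\Psi_1\ge m+3\theta$
and let $(t_n,x_n,s_n,y_n)$ be a maximizing sequence. By \eqref{int},
$t_n-s_n$ is bounded. We replace $v$ by a locally uniform limit of a
subsequence of $v(\cdot+s_n,\cdot)$. This preserves the bound on $v$, the
estimate \eqref{uc}, the bound $m$ on the boundary increments, and hence the
claim of Step~1. The supremum of $\Psi_1$ is still $S$, and it is now
attained.

If all maximum points satisfy $|x-y|\le\rho$, we set $\tilde\phi=\phi$.
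Otherwise we pick one of them for which $z_0=x-y$ satisfies $|z_0|>\rho$, and
we set $\tilde\phi(z)=\phi(z)+|z-z_0|^4$. Let $\tilde\Psi$ be the function
$\Psi_1$ with $\phi$ replaced by $\tilde\phi$. Its maximum is $S$; let $K$ be
the non-empty closed set where it is attained. In both cases,
$\nabla\tilde\phi(x-y)$ is equal to a fixed vector $\xi_0$ on $K$. Moreover,
$\tilde\phi$ satisfies the requirements of Lemma~\ref{l.1}, with $\lambda=1$
and a larger $\beta$, near each point of $K$. (In the second case this is
because $\xi_0\ne0$ and the inequalities \eqref{sign} are strict on $K$.)
Define
$$
f(P)=v(s,y)-\alpha s-\xi_0\cdot y,\qquad P=(t,x,s,y)\in\mathcal D.
$$

We claim that $f(K)$ has measure zero. Let $P$ and $P'=(t',x',s',y')$ be
points of $K$ with $|s-s'|\le3\rho$. By \eqref{int} we have $t>s'$, so that
$(t,x,s',y')\in\mathcal D$. The inequality
$\tilde\Psi(t,x,s',y')\le\tilde\Psi(P)$ reads
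$$
f(P)-f(P')\le\tilde\phi(x-y')-\tilde\phi(x-y)-\xi_0\cdot(y-y')\le C|y-y'|^2 .
$$
The roles of $P$ and $P'$ can be exchanged. Thus, on each of the compact sets
$K\cap\{3j\rho\le s\le3(j+1)\rho\}$, $j\in\mathbb Z$, $f$ is a function of $y$
alone, to which Lemma~\ref{l.sard} applies. This proves the claim.

Fix $P_1=(t_1,x_1,s_1,y_1)\in K$ and choose $c>f(P_1)$ with $c\notin f(K)$. On
the closed set $\mathcal D_c=\mathcal D\cap\{f\le c\}$ the variable $s$ is
bounded from below, because $\alpha>0$ and $v$ and $\Omega$ are bounded. For
$\gamma>0$, the function $\tilde\Psi-\gamma s$ therefore attains its maximum
over $\mathcal D_c$ at some point $P_\gamma$. From
$$
S-\gamma s_\gamma\ge\tilde\Psi(P_\gamma)-\gamma s_\gamma\ge S-\gamma s_1
$$
we see that $s_\gamma\le s_1$ and that $\tilde\Psi(P_\gamma)\to S$ as
$\gamma\to0$. Along a subsequence, $P_\gamma$ thus converges to a point of
$K\cap\mathcal D_c$. At this point $f<c$, by the choice of $c$, and $t>s$.
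Consequently, for some small $\gamma$, $P_\gamma$ is a local maximum point of
$\tilde\Psi-\gamma s$ in $(\rr\times\Om)^2$ to which Lemma~\ref{l.1} applies.
Here $\lambda=1$, $\tau=\alpha$ and $\sigma=\alpha-\gamma<\tau$, which is a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{t.1}}

We first show that $u$ is bounded and uniformly continuous. By \eqref{bc} and
the compactness of $[0,\infty]\times\dO$, the function $u$ is bounded on
$[0,\infty)\times\dO$, and
$$
\sup\{|u(t,x)-u(s,y)|\ ;\ t,s\ge0,\ x\in\Om,\ y\in\dO,\ |t-s|+|x-y|\le\rho\}
\longrightarrow0\quad\mbox{as }\rho\to0 .
$$
Corollary~\ref{c.cmp} with $v=u$ then shows that the functions $u(t)$,
$t\ge0$, are equicontinuous on $\Om$. Joining each point of $\Omega$ to a
nearest boundary point by a segment, we deduce that $u$ is bounded. The same
corollary, applied to $u$ and $u(\cdot+h,\cdot)$ with $\rho=0$, gives the
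uniform continuity in $t$. In particular, $u(t)\to g$ uniformly on $\dO$.

By the Arzel\`a-Ascoli theorem, there is a sequence $t_n\to\infty$ such that
$u(\cdot+t_n,\cdot)$ converges locally uniformly in $\rr\times\Om$. The limit
$v$ is a bounded and uniformly continuous solution, equal to $g$ on
$\rr\times\dO$. By Proposition~\ref{p.mono}, $v$ is non-increasing in time.
Hence $v(t)$ converges uniformly, as $t\to\infty$, to some $w\in C(\Om)$. This
function equals $g$ on $\dO$, and it is a steady state since it is the limit
of the solutions $v(\cdot+n,\cdot)$. By a diagonal argument, $u(s_n)\to w$
uniformly for some sequence $s_n\to\infty$. Finally, Corollary~\ref{c.cmp}
with $\rho=0$ yields
$$
\sup_{t\ge s_n}\|u(t)-w\|_\infty\le\max\Big\{\|u(s_n)-w\|_\infty,\
\sup_{t\ge s_n}\max_{\dO}|u(t)-g|\Big\},
$$
and the right-hand side tends to zero. \qed

\begin{proof}[Proof of Corollary~\ref{c.1}]
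Let $g$ be the boundary value of $u$. In both cases we check that
$u(t,x)\to g(y)$ as $x\to y\in\dO$, uniformly in $t$, which implies
\eqref{bc}. We only give the upper barrier, the lower one being symmetric.

(i) If there is a steady state, then $u$ is bounded by
Corollary~\ref{c.cmp}; and constants are steady states when $H(0)=0$. It thus
suffices to prove convergence when $|u|\le M$. Let $h_y\in C(\Om)$ be harmonic
in $\Omega$ and equal to $|x-y|^2$ on $\dO$, and set $q_y=2h_y-|x-y|^2$. Then
$q_y\ge|x-y|^2$, $q_y(y)=0$ and $\Delta q_y=-2N$. For $\eta>0$, put
$$
\varphi=\frac1C\log\big(e^{Cg(y)}+\eta+Aq_y\big),
$$
where $A$ is so large that $\varphi>u(0)$ in $\Om$ and $2NA>C^2e^{CM}$. At the
points of $\Omega$ where $\varphi\le M$,
$$
\Delta\varphi+H(\nabla\varphi)\le\Delta\varphi+C|\nabla\varphi|^2+C
=C-\frac{2NA}{C}\,e^{-C\varphi}<0 .
$$
Hence $u-\varphi-\gamma/(T-t)$ cannot have a positive maximum in
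$[0,T)\times\Om$, whatever $\gamma>0$ and $T>0$ are. So $u(t)\le\varphi$ for
all $t$, and $\varphi(y)\to g(y)$ as $\eta\to0$.

(ii) Affine functions are steady states. For $\eta>0$ and $A$ large, strict
convexity ensures that $g(y)+\eta+A(y-x)\cdot\nu(y)\ge u(0,x)$ in $\Om$. By
Corollary~\ref{c.cmp}, the same inequality holds with $u(t,x)$ in place of
$u(0,x)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{t.2} - Decay estimates}

Translating $\Omega$ and subtracting a constant from $u$ does not affect the
assumptions. We may therefore suppose that $0\in\dO$ and $u(t,0)=0$, so that
$|x|\le d$ and $|u(t,x)|\le Ld$ for $x\in\Om$.

Fix $t>0$ and $\lambda\in[1/2,2]$ with $\delta=|\lambda-1|>0$. We apply
Lemma~\ref{l.2}~(b) with $v=u$ and $T=t$. Since the boundary values do not
depend on time, \eqref{L} gives $u(\lambda s,x)-u(s,y)\le L|x-y|$ on $\Sigma$.
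With $z=x-\lambda y$, it follows from \eqref{phi} that, on $\Sigma$,
$$
W\le L|z|+2\delta Ld-\frac\beta2(|z|-2\rho)_+^2
\le2\delta Ld+2L\rho+\frac{L^2}{2\beta}.
$$
This bound is larger than $\delta\|u\|_\infty$, so it holds in the whole of
$[0,t]\times\Om^2$. We evaluate $W$ at $(t,x,x)$, use \eqref{phi} again and
let $\rho\to0$ to obtain
$$
u(\lambda t,x)-u(t,x)\le3\delta Ld+\frac{L^2}{2\beta}
+\frac\beta2\Big(\delta^2d^2+4\lambda(\sqrt\lambda-1)^2\Lambda t\Big).
$$
We now choose $\beta=L/(\delta\sqrt{d^2+\Lambda t})$. Since
$4\lambda(\sqrt\lambda-1)^2/\delta^2\to1$ as $\lambda\to1$, we get
$$
\limsup_{\lambda\to1}\frac{u(\lambda t,x)-u(t,x)}{|\lambda-1|}
\le3Ld+L\sqrt{d^2+\Lambda t}\le L\big(4d+\sqrt{\Lambda t}\big).
$$
Let $k(t)$ denote the right-hand side of \eqref{decay}. We have shown that, at
every $t>0$, the upper right Dini derivative of the continuous function
$u(\cdot,x)$ is at most $k(t)$, and its lower left Dini derivative is at least
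$-k(t)$. Therefore $|u(t_2,x)-u(t_1,x)|\le\int_{t_1}^{t_2}k(t)\,dt$ for
$0<t_1<t_2$, which proves the theorem. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{t.3}}

Since $F(0,0,0)=0$, the zero function is a Neumann solution. We compare $u$
with $0$, with itself and with $u(\cdot+h,\cdot)$ by means of
Corollary~\ref{c.cmp}. This shows that $\|u(t)\|_\infty\le\|u(0)\|_\infty$,
that $u(t)$ has the modulus of continuity of $u(0)$, and that
$\|u(t+h)-u(t)\|_\infty\le\|u(h)-u(0)\|_\infty$.

Some sequence $u(\cdot+t_n,\cdot)$ with $t_n\to\infty$ thus converges locally
uniformly to a bounded and uniformly continuous Neumann solution $v$ in
$\rr\times\Omega$. By Proposition~\ref{p.mono}, $v$ is non-increasing in time.
Its limit $w$ as $t\to\infty$ is a Neumann steady state, and $u(s_n)\to w$
uniformly for some $s_n\to\infty$. As $\|u(t)-w\|_\infty$ is non-increasing by
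Corollary~\ref{c.cmp}, it converges to zero. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{t.4}}

Applying Corollary~\ref{c.cmp} in large balls, we see that the uniform distance
between two solutions in $C([0,\infty);C_0(\rr^N))$ is non-increasing in time.
We use this for the zero solution and for the translates of $u$. It follows that
$u$ is bounded and uniformly continuous, and that $\|u(t)\|_\infty$ decreases
to a limit $\mu\ge0$. If $\mu=0$ we take $w=0$. Assume that $\mu>0$, and choose
$R$ such that $|u(t,x)|<\mu/2$ whenever $|x-\ell(t)|\ge R$.

We first prove that $\ell(t)-bt$ is bounded for some $b\in\rr^N$. Observe that,
for $t_0\ge0$, $h\ge0$ and $z\in\rr^N$,
\begin{equation}\label{qm}
\|u(t_0+h,\cdot+z)-u(t_0)\|_\infty\le\frac\mu2\ \Longrightarrow\
|\ell(t+h)-\ell(t)-z|\le2R\ \mbox{ for all } t\ge t_0 .
\end{equation}
Indeed, the inequality on the left persists at each time $t\ge t_0$. If
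$|u(t,x)|\ge\mu$, then $|u(t+h,x+z)|\ge\mu/2$, so that both $|x-\ell(t)|$ and
$|x+z-\ell(t+h)|$ are less than $R$. Taking $t_0=0$, $z=0$ and $h$ small in
\eqref{qm} shows in particular that $|\ell(t)-\ell(s)|\le C(1+|t-s|)$.

The functions $U(t)=u(t,\cdot+\ell(t))$ form a relatively compact subset of
$C_0(\rr^N)$. We can thus split $[0,\infty)$ into finitely many classes, in
such a way that $\|U(t_1)-U(t_0)\|_\infty\le\mu/2$ whenever $t_0<t_1$ are in
the same class. For such a pair, \eqref{qm} applies with $h=t_1-t_0$ and
$z=\ell(t_1)-\ell(t_0)$, and iterating it gives
$$
\limsup_{t\to\infty}\left|\frac{\ell(t)}{t}-\frac zh\right|\le\frac{2R}{h}.
$$
One of the classes is unbounded, so $h$ can be arbitrarily large. Therefore
$\ell(t)/t$ converges to some $b\in\rr^N$. The same inequality now gives
$|z-bh|\le2R$ for every such pair. Hence $\ell(t)-bt$ is bounded on each class,
and so on $[0,\infty)$.

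The function $\tilde u(t,x)=u(t,x+bt)$ solves \eqref{eq} with $F+b\cdot\xi$ in
place of $F$. It is bounded and uniformly continuous, and it tends to zero as
$|x|\to\infty$, uniformly in $t$. These properties are inherited by any limit
$v$ of translates $\tilde u(\cdot+t_n,\cdot)$ with $t_n\to\infty$. Applying
Proposition~\ref{p.mono} in balls whose radii tend to infinity, we find that
$v$ is non-increasing in time. As before, its limit $w\in C_0(\rr^N)$ is a
steady state of the equation solved by $\tilde u$, and $\tilde u(s_n)\to w$
uniformly for some $s_n\to\infty$. Since $\|\tilde u(t)-w\|_\infty$ is
non-increasing, the proof is complete. \qed

\medskip

We close with the questions that these arguments leave open. We do not know
whether (F3) can be dropped when $N\ge3$, or whether the order $t^{-1/2}$ in
\eqref{decay} is optimal for large times. The term of order $1/t$ is optimal up
to the constant, as shown by the solutions $(1-|x|-Mt)_+$ to $u_t=-M|u_x|$ in
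$(-1,1)$. Finally, Theorem~\ref{t.1} does not cover solutions which lose their
boundary values, and Theorem~\ref{t.3} does not cover domains which are not
strictly convex.

\end{document}
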